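\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\head}[1]{\par\bigskip\textbf{#1}}
\newcommand{\QED}{\ \textbf{QED}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof that R-cyclicity is freeness\\ over the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_1,\ldots,A_s$ be $d\times d$ matrices over a non-commutative probability space, and let $\D$ be the algebra of scalar diagonal matrices. A theorem of Nica, Shlyakhtenko and Speicher says that the family is R-cyclic exactly when the algebra it generates with $\D$ is free from $M_d(\C)$, with amalgamation over $\D$.

We derive both directions of this theorem from one identity: a non-zero non-cyclic cumulant of minimal length is equal to one of the moments which freeness requires to vanish. The proof starts from the definitions. It uses no operator-valued cumulants, no formula for cumulants of products, and no auxiliary probability space.
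\end{abstract}

\section*{Introduction}

In \cite{NSS2}, Nica, Shlyakhtenko and Speicher introduced R-cyclic families of matrices. The class contains Voiculescu's matrices of free circular and semicircular elements \cite{V}, as well as the $2\times2$ matrices associated to R-diagonal elements. It is defined by a condition on the free cumulants of the entries. The main structural result of \cite{NSS2}, Theorem 8.2 there, turns this into a condition on the matrices themselves:
\[
(I)\qquad
A_1,\ldots,A_s \text{ is R-cyclic}
\quad\Longleftrightarrow\quad
\CC \text{ is free from } M_d(\C) \text{ over } \D .
\]
Here $\D$ is the algebra of scalar diagonal matrices, and $\CC$ is generated by $\D$ and $A_1,\ldots,A_s$. This equivalence is the subject of the present note; we do not discuss the separate convolution formula of \cite{NSS2}.

The original proof of $(I)$ rests on three pieces of preparation:

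(a) R-cyclicity passes from the generators to all of $\CC$, by the formula for cumulants with products as arguments (see \cite{KS});

(b) the $M_d(\C)$-valued and the $\D$-valued cumulants of the matrices are computed from the cumulants of the entries;

(c) for ``$\Leftarrow$'', an R-cyclic family with the same $\D$-distribution is built in another space, and is compared with the given family.

Later work has placed $(I)$ in more general settings. Curran and Speicher \cite[Theorem 3.6]{CS} prove it for operator-valued entries, again after establishing (a) and a lemma on the $\D$-distribution. In \cite[Theorem 3.5]{NSS3}, freeness from a subalgebra is characterized by a factorization of operator-valued cumulants. This yields $(I)$ through the first half of (b), and its proof uses a Fock space type model and a comparison as in (c). Lehner \cite[Section 4]{L} gives a very short proof that factorization implies freeness. There the factorization is assumed on the whole algebra, so that (a) and the first half of (b) are still needed to reach $(I)$. For the converse he refers to the comparison argument, and sketches an alternative based on nested cumulants.

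The proof below needs none of (a), (b), (c). We view the $(i,j)$-entry of a matrix as an arrow from $i$ to $j$, so that R-cyclicity means that the cumulant $k(w)$ of a word $w$ in the entries vanishes unless $w$ is a loop. Cut $w$ into maximal paths, center those which are loops, and let $\Phi(w)$ be the expectation of the product. After fixing the definitions in Section 1, we show in Section 2 that
\[
(II)\qquad \Phi(w)=k(w)
\quad\text{if $w$ is not a loop and $k$ vanishes on all shorter non-loops.}
\]
In Section 3 we check, by multiplying matrix units, that the freeness in $(I)$ says precisely that $\Phi=0$. Both implications of $(I)$ then follow from $(II)$, and (a) comes out as a corollary.

The closest earlier work concerns R-diagonal elements. The idea of placing a moment condition between a cumulant condition and freeness over $\D$ is due to Nica, Shlyakhtenko and Speicher \cite[Theorem 1.2]{NSS1}, and was carried to the operator-valued case in \cite{SS} and \cite{BD}. Our condition $\Phi=0$ and Lemma 3.1 are the $d\times d$ versions of that moment condition and of its equivalence with freeness; compare in particular the maximal alternating intervals of \cite[Definitions 1.1 and 1.2]{BD}. The two tools of Section 2 are also standard. Interval blocks are used in Speicher's theorem on mixed cumulants (\cite{S}; see \cite[Lecture 11]{NS}), and inclusion--exclusion for centered products is used in proving asymptotic freeness of Gaussian matrices \cite[Chapter 1]{MS}. The contribution of this note is the identity $(II)$ and the proof of $(I)$ which results from it.

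\section{Framework and definitions}

Throughout, $\A$ is a unital complex algebra and $\varphi:\A\to\C$ is a linear functional with $\varphi(1)=1$. Neither positivity nor traciality is assumed. We fix positive integers $d,s$ and matrices $A_r=[a^{(r)}_{i,j}]_{i,j=1}^d\in M_d(\A)$, $1\le r\le s$.

\head{1.1 Non-crossing partitions.} A partition of a finite ordered set is \emph{non-crossing} if there are no $x<y<x'<y'$ with $x,x'$ in one block and $y,y'$ in another. We write $NC(n)$ for the set of such partitions of $\{1,\ldots,n\}$. Two elementary facts will be used.

\smallskip
(i) \emph{Every $\pi\in NC(n)$ has a block which is an interval.} Indeed, take a block $B$ with $\max B-\min B$ minimal. Any block meeting a gap of $B$ would lie inside that gap, contrary to minimality.

\smallskip
(ii) \emph{Suppose that each of the disjoint intervals $J_1,\ldots,J_q$ is a union of blocks of a partition $\pi$. Then $\pi$ is non-crossing if and only if its restrictions to $J_1,\ldots,J_q$ and to the complement of their union are non-crossing.} Indeed, if two blocks cross and one lies in $J_t$, then the other meets $J_t$, and so lies in $J_t$ too.

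\head{1.2 Words, paths and loops.} A \emph{letter} is a triple $(r,i,j)$ with $1\le r\le s$ and $1\le i,j\le d$. It \emph{begins} at $i$, \emph{ends} at $j$, and has the \emph{value} $a^{(r)}_{i,j}$. A \emph{word} is a non-empty finite sequence $w$ of letters, and $\overline w\in\A$ denotes the ordered product of their values. If $B$ is a non-empty set of positions of $w$, then $w|B$ is the word read at these positions.

A word is a \emph{path} if each letter after the first begins where the previous one ends. The path goes \emph{from $i$ to $j$} if its first letter begins at $i$ and its last letter ends at $j$. It is a \emph{loop} if $i=j$. Every other word, whether a path or not, is a \emph{non-loop}.

\head{1.3 Cumulants and R-cyclicity.} We write $k(w)$ for the free cumulant whose arguments are the values of the letters of $w$. These numbers are defined, by recursion on the length $n$ of $w$, through the moment-cumulant formula
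\begin{equation}\label{mc}
\varphi(\overline w)=\sum_{\pi\in NC(n)}k_\pi(w),
\qquad\text{where}\quad
k_\pi(w):=\prod_{B\in\pi}k(w|B).
\end{equation}
The family $A_1,\ldots,A_s$ is \emph{R-cyclic} if $k(w)=0$ for every non-loop $w$. This is Definition 2.9 of \cite{NSS2}.

\head{1.4 Freeness over the diagonal.} Let $\B=M_d(\C)\subset M_d(\A)$, with matrix units $V_{i,j}$, and let $\D$ be the span of the $V_{i,i}$. For $x\in\A$, the matrix $xV_{i,j}$ has $x$ in position $(i,j)$ and zeros elsewhere. The expectation $E:M_d(\A)\to\D$ is the linear map given by
\[
E(xV_{i,j})=\delta_{i,j}\,\varphi(x)\,V_{i,i}.
\]
Let $\CC$ be the algebra generated by $\{A_1,\ldots,A_s\}\cup\D$. It is \emph{free from $\B$ with amalgamation over $\D$} if $E(X_1\cdots X_l)=0$ whenever $l\ge1$ and $X_1,\ldots,X_l$ are taken alternately from $\CC\cap\ker E$ and $\B\cap\ker E$, starting with either one.

\section{Centered moments and non-cyclic cumulants}

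\textbf{2.1 Definition.} Cut a word $w$ at every place where a letter does not begin at the end of the previous one. This writes $w=p_1\cdots p_m$, where $p_t$ is a path from $i_t$ to $j_t$, say, and $j_t\ne i_{t+1}$ for $t<m$. We call $p_1,\ldots,p_m$ the \emph{runs} of $w$. Each run occupies an interval of positions, and a run is called \emph{closed} if it is a loop.

For a path $p$ we put
\[
p^\circ:=\begin{cases}
\overline p-\varphi(\overline p)1 & \text{if $p$ is a loop,}\\
\overline p & \text{otherwise.}
\end{cases}
\]
The \emph{centered moment} of a word $w$ with runs $p_1,\ldots,p_m$ is
\[
\Phi(w):=\varphi(p_1^\circ\cdots p_m^\circ).
\]

\head{2.2 Examples.} 1) A loop $w$ is its own only run, so $\Phi(w)=\varphi(w^\circ)=0$.

2) Take $s=1$ and denote the letters by their values. The word $w=a_{1,2}\,a_{2,1}\,a_{2,2}\,a_{1,1}\,a_{1,2}$ has three runs, of which the first two are closed, and
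\[
\Phi(w)=\varphi\Bigl(\bigl(a_{1,2}a_{2,1}-\varphi(a_{1,2}a_{2,1})\bigr)
\bigl(a_{2,2}-\varphi(a_{2,2})\bigr)\,a_{1,1}a_{1,2}\Bigr).
\]

\head{2.3 Proposition.} \emph{Let $w$ be a non-loop, and suppose that $k(v)=0$ for every non-loop $v$ shorter than $w$. Then $\Phi(w)=k(w)$.}

\bigskip
The proof combines two lemmas. We say that a partition $\pi$ of the positions of $w$ \emph{isolates} a run if the interval occupied by that run is a union of blocks of $\pi$.

\head{2.4 Lemma.} \emph{For every word $w$ of length $n$,}
\begin{equation}\label{ie}
\Phi(w)=\sum_{\substack{\pi\in NC(n)\\ \pi\text{ isolates no closed run}}}k_\pi(w).
\end{equation}

\head{Proof.} Let $p_1,\ldots,p_m$ be the runs of $w$. Let $L$ be the set of $t$ for which $p_t$ is closed, and let $L(\pi)$ be the set of $t\in L$ for which $\pi$ isolates $p_t$. Multiplying out, we get
\[
\Phi(w)=\sum_{S\subseteq L}(-1)^{|S|}\,
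\varphi\Bigl(\prod_{t\notin S}\overline{p_t}\Bigr)\prod_{t\in S}\varphi(\overline{p_t}),
\]
where the first product is over $\{1,\ldots,m\}\setminus S$ in increasing order, and equals $1$ if that set is empty.

Expand the moments in the term indexed by $S$ according to \eqref{mc}. This amounts to choosing a non-crossing partition of each run $p_t$ with $t\in S$, and one of the set of remaining positions, if there are any. By 1.1(ii), these choices correspond bijectively to the partitions $\pi\in NC(n)$ with $S\subseteq L(\pi)$. Hence
\[
\Phi(w)=\sum_{\pi\in NC(n)}k_\pi(w)\sum_{S\subseteq L(\pi)}(-1)^{|S|}.
\]
The inner sum is $1$ if $L(\pi)$ is empty, and $0$ otherwise.\QED

\head{2.5 Lemma.} \emph{Let $w$ be a word of length $n$, and let $\pi\in NC(n)$ be such that $w|B$ is a loop for every block $B$. Then $\pi$ isolates a closed run of $w$.}

\head{Proof.} We use induction on the number of blocks. By 1.1(i), some block $B$ is an interval. Since $w|B$ is a loop, $B$ lies within a single run $p$. If $B$ fills $p$ we are done; this covers the case of one block.

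Otherwise, erase $B$ from $w$ and from $\pi$. We have removed a loop from the path $p$, so what remains of $p$ is a path $p'$ with the same beginning and the same end. The runs of the shortened word are therefore those of $w$, with $p'$ in place of $p$. By induction, $\pi\setminus\{B\}$ isolates a closed run $q$ of the shortened word. If $q$ is the run $p'$, then $p$ is closed and isolated by $\pi$. If not, then $q$ is itself a closed run of $w$ isolated by $\pi$.\QED

\head{Proof of Proposition 2.3.} The one-block partition can isolate a run only if that run is all of $w$, and $w$ is not a loop. So this partition occurs in \eqref{ie}, where it contributes $k(w)$. By Lemma 2.5, any other $\pi$ occurring in \eqref{ie} has a block $B$ such that $w|B$ is a non-loop. This non-loop is shorter than $w$, so $k_\pi(w)=0$.\QED

\section{The equivalence with freeness over the diagonal}

It remains to write the definition of freeness in terms of entries.

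\head{3.1 Lemma.} \emph{The algebra $\CC$ is free from $\B$ with amalgamation over $\D$ if and only if $\Phi(w)=0$ for every word $w$.}

\head{Proof.} For a path $p$ from $i$ to $j$, put $C_p:=p^\circ V_{i,j}$. The algebra $\CC$ is generated by $\D$ and the matrices $V_{i,i}A_rV_{j,j}=a^{(r)}_{i,j}V_{i,j}$. It is therefore spanned by $\D$ and the matrices $\overline p\,V_{i,j}$ with $p$ a path from $i$ to $j$, and hence also by $\D$ and the $C_p$. Since $E$ fixes $\D$ and $E(C_p)=0$, the $C_p$ span $\CC\cap\ker E$. The off-diagonal matrix units span $\B\cap\ker E$. So freeness means that $E(X)=0$ for every alternating product $X$ of matrices $C_p$ and off-diagonal matrix units.

\smallskip
``$\Rightarrow$''. Let $w$ have runs $p_1,\ldots,p_m$, with $p_t$ going from $i_t$ to $j_t$. Consider
\[
X:=C_{p_1}V_{j_1,i_2}\,C_{p_2}V_{j_2,i_3}\cdots C_{p_m}V_{j_m,i_1}
=p_1^\circ\cdots p_m^\circ\,V_{i_1,i_1}.
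\]
The matrix units between consecutive $C_{p_t}$ are off-diagonal, by the definition of runs. The last one, $V_{j_m,i_1}$, either is off-diagonal or can be omitted without changing $X$. Thus freeness gives $0=E(X)=\Phi(w)V_{i_1,i_1}$.

\smallskip
``$\Leftarrow$''. Let $X$ be a non-zero alternating product. If it consists of a single off-diagonal matrix unit, then $E(X)=0$. Otherwise let $C_{p_1},\ldots,C_{p_m}$ be its factors from $\CC$, in order, with $p_t$ going from $i_t$ to $j_t$. As $X\neq0$, the matrix unit between $C_{p_t}$ and $C_{p_{t+1}}$ must be $V_{j_t,i_{t+1}}$, so $j_t\ne i_{t+1}$. Hence $p_1,\ldots,p_m$ are the runs of the word $w=p_1\cdots p_m$. Now $X=p_1^\circ\cdots p_m^\circ V_{i,j}$ for some $i,j$, and so $E(X)=\delta_{i,j}\Phi(w)V_{i,i}=0$.\QED

\head{3.2 Theorem} (Nica, Shlyakhtenko, Speicher \cite[Theorem 8.2]{NSS2})\textbf{.} \emph{For arbitrary $A_1,\ldots,A_s\in M_d(\A)$, the following are equivalent:}

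\emph{(1) the family $A_1,\ldots,A_s$ is R-cyclic;}

\emph{(2) the algebra $\CC$ generated by $\{A_1,\ldots,A_s\}\cup\D$ is free from $M_d(\C)$ with amalgamation over $\D$.}

\head{Proof.} By Lemma 3.1, condition (2) says that $\Phi$ vanishes on all words.

``(1) $\Rightarrow$ (2)''. On loops, $\Phi$ always vanishes (Example 2.2). On a non-loop $w$, Proposition 2.3 gives $\Phi(w)=k(w)=0$.

``(2) $\Rightarrow$ (1)''. If (1) fails, choose a shortest non-loop $w$ with $k(w)\ne0$. Proposition 2.3 gives $\Phi(w)=k(w)\ne0$, so (2) fails.\QED

\bigskip
Statement (a) of the Introduction, which is Theorem 4.3 of \cite{NSS2}, now follows without computation.

\head{3.3 Corollary.} \emph{If $A_1,\ldots,A_s$ is R-cyclic, then so is every finite family in $\CC$.}

\head{Proof.} Together with $\D$, such a family generates a subalgebra of $\CC$. Condition (2) of Theorem 3.2 is inherited by this subalgebra.\QED

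\end{document}
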